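\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The stability criterion for the equator map]{A short proof of the stability criterion for the equator map in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2k+1$. Fardoun, Montaldo and Ratto proved that the equator map $u^*:B^n\to\s^n$, $u^*(x)=(x/|x|,0)$, either minimizes the extrinsic $k$-energy or is unstable, according to the sign of an explicit polynomial in $n$. Their argument quotes the higher order Hardy inequalities and the optimality of their constants. We give a short proof which quotes neither, and which treats even and odd $k$ together. Its tools are integration by parts, one cut-off function, and the fact that the Laplacian is nonnegative at a minimum point.
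\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We write $B^n$ for the open unit ball of $\R^n$ and $\s^n$ for the unit sphere of $\R^{n+1}$. Given an integer $k\geq1$, the \emph{extrinsic $k$-energy} of a map $u$ of class $W^{k,2}$ on $B^n$ is
\[
E_k(u)=\int_{B^n}|D_ku|^2\,dx\,,\qquad\text{where}\quad D_{2s}=\Delta^s,\quad D_{2s+1}=\nabla\Delta^s .
\]
Let $W^{k,2}(B^n,\s^n)$ consist of the maps in $W^{k,2}(B^n,\R^{n+1})$ which have unit length almost everywhere. If $u$ and $v$ lie in this space and $v-u\in W^{k,2}_0(B^n,\R^{n+1})$, we call $v$ a \emph{competitor} for $u$. With $\Pi(y)=y/|y|$, the map $u$ is said to be
\begin{itemize}
\item \emph{extrinsic $k$-harmonic} if $\frac{d}{dt}E_k(\Pi(u+t\phi))|_{t=0}=0$ for every $\phi\in C_0^\infty(B^n,\R^{n+1})$;
\item \emph{minimizing} if $E_k(u)\leq E_k(v)$ for every competitor $v$;
\item \emph{unstable} if $\frac{d^2}{dt^2}E_k(u_t)|_{t=0}<0$ for some variation $u_t$ of $u$ through competitors.
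\end{itemize}
This note concerns the \emph{equator map}
\[
u^*:B^n\to\s^n\subset\R^n\times\R\,,\qquad u^*(x)=\Big(\frac{x}{|x|}\,,\,0\Big).
\]
Its behaviour for the Dirichlet energy $E_1$ was determined by J\"ager and Kaul, and Hong \cite{Hong} later found an elementary proof of their result.

\begin{theorem}[\cite{JK}]\label{JK}
For $k=1$, the map $u^*$ is minimizing when $n\geq7$ and unstable when $3\leq n\leq6$.
\end{theorem}

The Hessian energy $E_2$ was treated by Hong and Thompson.

\begin{theorem}[\cite{HT}]\label{HT}
For $k=2$, the map $u^*$ is minimizing when $n\geq10$ and unstable when $5\leq n\leq9$.
\end{theorem}

For general $k$ the answer depends on two constants and their difference:
\begin{equation}\label{constants}
\alpha_k(n)=\prod_{j=0}^{k-1}\Big(\frac n2-k+2j\Big)^2,\qquad
\Lambda_k(n)=\prod_{i=1}^{k}(2i-1)(n-2i+1),\qquad
\mathcal P_k=\alpha_k-\Lambda_k .
\end{equation}
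This $\mathcal P_k$ is the polynomial of \cite{FMR}, where it is defined separately for the two parities of $k$. Indeed, the constant $A_k$ used there is $(-1)^k\Lambda_k$. Moreover, the numbers $n-2k+4j$ $(0\leq j<k)$ are $n-4i$, $n+4i-4$ $(1\leq i\leq s)$ when $k=2s$, and $n-2$, $n-4i-2$, $n+4i-2$ $(1\leq i\leq s)$ when $k=2s+1$.

Our purpose is to give a simpler proof of the following theorem of Fardoun, Montaldo and Ratto, which contains Theorems~\ref{JK} and~\ref{HT}.

\begin{theorem}[{\cite[Theorem 1.4]{FMR}}]\label{main}
Let $k\geq1$ and $n\geq2k+1$. Then $u^*$ belongs to $W^{k,2}(B^n,\s^n)$ and is extrinsic $k$-harmonic. Furthermore,
\begin{itemize}
\item[(i)] if $\mathcal P_k(n)\geq0$, then $u^*$ is minimizing;
\item[(ii)] if $\mathcal P_k(n)<0$, then $u^*$ is unstable.
\end{itemize}
\end{theorem}

The form \eqref{constants} of the constants also gives the threshold dimension of \cite[Lemma 1.7 and Corollary 1.8]{FMR} in a few lines.

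\begin{corollary}\label{threshold}
For each $k\geq1$ there is an integer $n_k^*>2k+1$ such that $u^*$ is unstable for $2k+1\leq n<n_k^*$ and minimizing for $n\geq n_k^*$. In addition, $n_{k+1}^*\geq n_k^*+2$.
\end{corollary}

The last inequality was observed numerically in \cite[Remark 1.9]{FMR}.

\begin{remark}[Relation to earlier work]
The proof in \cite{FMR} derives the Euler--Lagrange equation, a second variation inequality and a criterion for minimality. It then quotes the Hardy inequality
\begin{equation}\label{hardy}
\alpha_k(n)\int_{B^n}\frac{|\phi|^2}{|x|^{2k}}\,dx\leq E_k(\phi)\,,\qquad \phi\in W_0^{k,2}(B^n,\R^{n+1}),
\end{equation}
together with the optimality of its constant. These two facts carry the analytic difficulty. They can be proved by iterating weighted inequalities, as in Davies and Hinz \cite{DH}, or by a spectral decomposition, as in Yafaev \cite{Y}. Closest to this note is the work of Huang and Ye \cite{HY}, who obtain \eqref{hardy} from a power of $|x|$ whose iterated Laplacians alternate in sign. Our argument is shorter than the combination of \cite{FMR} with these sources in three places.

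(a) We expand the energy as in \cite[Lemma 2.3]{FMR}, but keep the result as an \emph{equality} valid for every competitor. Criticality, minimality and the second variation are all read off from it. This replaces the three separate derivations listed above.

(b) The statement of Lemma~\ref{picone} below is due to Huang and Ye \cite[Corollary 1.5]{HY}, who deduce it from a weighted identity with two sums of remainder terms. It extends Picone's inequality, whose fourth order case goes back to Dunninger \cite{D}; see also \cite{J} and the survey \cite{C}. We prove it from the second derivative test, in the manner of the usual supporting line proof of convexity inequalities. No derivative of a product or quotient is expanded, and no constants enter the induction.

(c) The power of $|x|$ which proves (i) also proves (ii), once it is cut off. Truncating a formal extremal is a standard device, and here it needs only order of magnitude bounds. The variation is in the direction of the pole, as in \cite{FMR}.
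\end{remark}

\section{Proofs of the results}

We begin with the one inequality on which the proof rests.

\begin{lemma}\label{picone}
Let $\Omega\subset\R^n$ be open, let $k\geq0$, and let $h\in C^\infty(\Omega)$ be such that $h_j:=(-\Delta)^jh>0$ for $0\leq j\leq k$. Then
\[
\int_\Omega\frac{h_k}{h}\,f^2\leq\int_\Omega f\,(-\Delta)^kf\qquad\text{for all }f\in C_0^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
For $k=0$ the two sides agree. Let $k\geq1$, and put $q=f^2/h$ and $f_1=-\Delta f$. Fix a point $x$ and the number $t=f(x)/h(x)$. The function
\[
q-2tf+t^2h=(f-th)^2/h
\]
is nonnegative and vanishes at $x$, so its Laplacian at $x$ is nonnegative. Thus $-\Delta q\leq 2tf_1-t^2h_1$ throughout $\Omega$, where now $t=f/h$. Integrating by parts,
\[
\int_\Omega q\,h_k=\int_\Omega(-\Delta q)\,h_{k-1}\leq\int_\Omega(2tf_1-t^2h_1)\,h_{k-1}.
\]
If $k=1$, the right side equals $2\int ff_1-\int qh_1$, and the claim follows. If $k\geq2$, we use $2tf_1-t^2h_1\leq f_1^2/h_1$ and apply the case $k-2$, by induction, to $h_1$ and $f_1$:
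\[
\int_\Omega q\,h_k\leq\int_\Omega\frac{h_{k-1}}{h_1}\,f_1^2\leq\int_\Omega f_1(-\Delta)^{k-2}f_1=\int_\Omega f\,(-\Delta)^kf\,.\qedhere
\]
\end{proof}

From now on $k\geq1$ and $n\geq2k+1$ are fixed, and we set
\[
r=|x|,\qquad\Omega=B^n\setminus\{0\},\qquad d=\frac n2-k>0,\qquad h=r^{-d}.
\]
We write $\alpha,\Lambda,\mathcal P$ for the constants \eqref{constants}. They arise from the formulas
\[
-\Delta(r^{-c}x)=c(n-c)\,r^{-c-2}x\,,\qquad-\Delta(r^{-c})=c(n-2-c)\,r^{-c-2}.
\]
Apply the first with $c=1,3,\dots,2k-1$. Apply the second with $c=d+2j$, $0\leq j<k$, for which $n-2-c=d+2(k-1-j)>0$. We find that on $\Omega$
\begin{equation}\label{powers}
(-\Delta)^ku^*=\Lambda\,r^{-2k}u^*,\qquad(-\Delta)^kh=\alpha\,r^{-2k}h,\qquad(-\Delta)^jh>0\quad(0\leq j\leq k).
\end{equation}

To deal with the origin, fix a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\chi_\eps(x)=\chi(r/\eps)$. Then $|\nabla^j\chi_\eps|\leq Cr^{-j}$ for $0\leq j\leq2k$. Here and below, $C$ is independent of $\eps$.

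\begin{lemma}\label{cutoff}
Let $w$ be smooth on $\Omega$, with $|\nabla^jw|\leq Mr^{-j}$ for $0\leq j\leq k$. Then $w\in W^{k,2}(B^n)$, its norm is at most $CM$, and $\chi_\eps w\to w$ in $W^{k,2}(B^n)$ as $\eps\to0$. In particular, $u^*\in W^{k,2}(B^n,\s^n)$, and $C_0^\infty(\Omega)$ is dense in $W_0^{k,2}(B^n)$.
\end{lemma}

\begin{proof}
The derivatives of $\chi_\eps w$ up to order $k$ converge pointwise on $\Omega$ to those of $w$. They are dominated by $CMr^{-k}$, which is in $L^2(B^n)$ because $n>2k$. Hence they converge in $L^2(B^n)$. For the last two claims, take $w=u^*$ and $w\in C_0^\infty(B^n)$.
\end{proof}

Next, we express the energy of any competitor through the quadratic form
\[
Q(\phi)=E_k(\phi)-\Lambda\int_{B^n}r^{-2k}|\phi|^2 .
\]

\begin{proposition}\label{identity}
Inequality \eqref{hardy} holds, so $Q$ is a bounded form on $W_0^{k,2}(B^n,\R^{n+1})$. Every competitor $v$ for $u^*$ satisfies
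\begin{equation}\label{excess}
E_k(v)-E_k(u^*)=Q(v-u^*).
\end{equation}
\end{proposition}

\begin{proof}
Let first $\phi\in C_0^\infty(\Omega,\R^{n+1})$, so that $E_k(\phi)=\int\phi\cdot(-\Delta)^k\phi$. By \eqref{powers}, Lemma~\ref{picone} applied to each component of $\phi$ gives \eqref{hardy}. Integration by parts and \eqref{powers} also give
\begin{equation}\label{expand}
E_k(u^*+\phi)-E_k(u^*)=E_k(\phi)+2\Lambda\int_{B^n}r^{-2k}\,u^*\cdot\phi\,.
\end{equation}
By Lemma~\ref{cutoff} and Fatou's lemma, \eqref{hardy} extends to all $\phi\in W_0^{k,2}$. So does \eqref{expand}, because $r^{-k}u^*\in L^2$ and, by \eqref{hardy}, the map $\phi\mapsto r^{-k}\phi$ is continuous from $W_0^{k,2}$ to $L^2$. Now take $\phi=v-u^*$. Since $|v|=|u^*|=1$, we have $2u^*\cdot\phi=-|\phi|^2$, and \eqref{expand} becomes \eqref{excess}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $\phi\in C_0^\infty(B^n,\R^{n+1})$ and $|t|\sup|\phi|\leq1/2$. Then
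\[
u_t:=\Pi(u^*+t\phi)=u^*+t\,w_t\,,\qquad w_t=\int_0^1d\Pi(u^*+\tau t\phi)\,\phi\;d\tau .
\]
The map $w_t$ vanishes outside the support of $\phi$, and the chain rule gives $|\nabla^jw_t|\leq Cr^{-j}$ for $0\leq j\leq k$, uniformly in $t$. By Lemma~\ref{cutoff}, $w_t$ stays bounded in $W_0^{k,2}$. Hence $u_t$ is a competitor, and \eqref{excess} reads
\begin{equation}\label{variation}
E_k(u_t)=E_k(u^*)+t^2Q(w_t)\,,
\end{equation}
with $Q(w_t)$ bounded. Therefore $u^*$ is extrinsic $k$-harmonic.

\smallskip
(i) Let $\mathcal P\geq0$. By \eqref{excess} and \eqref{hardy}, every competitor $v$ satisfies
\[
E_k(v)-E_k(u^*)\geq\mathcal P\int_{B^n}r^{-2k}|v-u^*|^2\geq0 .
\]

(ii) Let $\mathcal P<0$. For $0<\eps<1/8$, put $\eta=(\chi_\eps-\chi_{1/4})\,h\in C_0^\infty(\Omega)$ and $\phi=(0,\dots,0,\eta)$. Then
\[
Q(\phi)=\int_\Omega\eta\,\big((-\Delta)^k\eta-\Lambda r^{-2k}\eta\big).
\]
On $\{2\eps<r<1/4\}$ we have $\eta=h$, so by \eqref{powers} the integrand equals $\mathcal P\,r^{-2k}h^2=\mathcal P\,r^{-n}$. The rest of its support lies in the shells $\{\eps\leq r\leq2\eps\}$ and $\{1/4\leq r\leq1/2\}$. There it is at most $Cr^{-n}$ in absolute value, since $|\nabla^j\eta|\leq Cr^{-d-j}$ for $0\leq j\leq2k$. The integral of $r^{-n}$ over either shell is $|\s^{n-1}|\log2$. Consequently
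\[
Q(\phi)=\mathcal P\,|\s^{n-1}|\log\frac1{8\eps}+O(1),
\]
and we may fix $\eps$ so that $Q(\phi)<0$.

For this $\phi$, the map $w_t$ is smooth in $(t,x)$ and supported in a fixed compact subset of $\Omega$, so $Q(w_t)$ is smooth in $t$. Also $w_0=d\Pi(u^*)\phi=\phi$, because $\phi\perp u^*$. Thus \eqref{variation} gives
\[
\frac{d^2}{dt^2}E_k(u_t)\Big|_{t=0}=2Q(\phi)<0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
In terms of $d=n/2-k$, the definitions \eqref{constants} give
\[
\frac{\Lambda_k(n)}{\alpha_k(n)}=\prod_{j=0}^{k-1}\rho_j(d)\,,\qquad
\rho_j(d)=\frac{(2j+1)(2j+1+2d)}{(2j+d)^2}=1+\frac{4j+1+2d-d^2}{(2j+d)^2}\,.
\]
Each $\rho_j$ exceeds $1$ at $d=1/2$ and tends to $0$ as $d\to\infty$. It is decreasing, since its logarithmic derivative is $\frac{2}{2j+1+2d}-\frac{2}{2j+d}<0$. As $\mathcal P_k(n)<0$ exactly when the product exceeds $1$, Theorem~\ref{main} yields $n_k^*$.

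If the product exceeds $1$, then so does some factor $\rho_j(d)$ with $j<k$. Hence $4k+1+2d-d^2>0$, that is, $\rho_k(d)>1$. The pairs $(k,n)$ and $(k+1,n+2)$ have the same $d$, so $\mathcal P_k(n)<0$ implies $\mathcal P_{k+1}(n+2)<0$. Taking $n=n_k^*-1$ gives $n_{k+1}^*\geq n_k^*+2$.
\end{proof}

\end{document}
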